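\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise]{cleveref}
\usepackage[shortlabels]{enumitem}
\setlist{font=\normalfont\upshape}
\numberwithin{equation}{section}
\crefname{equation}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}_{\mathrm{fg}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zbb}{\mathbb{Z}}
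\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\ed}{\mathsf{d}}
\newcommand{\HCM}{H_{\mathrm{CM}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Shat}{\widehat{S}}

\title{Absolute integral closures and Cohen--Macaulay hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Bhatt's theorem on absolute integral closures does not extend from excellent domains to homomorphic images of Cohen--Macaulay rings, answering a question of Bhatt. For every prime $p$ and in every dimension at least four, we construct a normal Cohen--Macaulay local domain $R$ of mixed characteristic $(0,p)$ such that $R^+/pR^+$ is not Cohen--Macaulay, and not even almost Cohen--Macaulay. The example violates a criterion which we prove using the Cohen--Macaulay heart: if a domain $R$ is a homomorphic image of a finite-dimensional Cohen--Macaulay ring, then $R^+/\sqrt{pR^+}$ is Cohen--Macaulay if and only if its Zariski spectrum satisfies a topological condition in the style of Reisner. This condition always holds in characteristic $p$ and in dimension at most three.
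\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Hochster and Huneke \cite{HH92} proved that the absolute integral closure $R^+$ of an excellent local domain $R$ of characteristic $p>0$ is a big Cohen--Macaulay algebra. Huneke and Lyubeznik \cite{HL07} obtained the same conclusion for homomorphic images of Gorenstein rings. Quy \cite{Quy16} then extended it to homomorphic images of Cohen--Macaulay rings, a class which contains both previous ones by a theorem of Kawasaki \cite{Kaw02}. In mixed characteristic, following Heitmann's almost vanishing theorem in dimension three \cite{Hei02}, Bhatt \cite[Theorem~1.1]{Bha20} proved that $R^+/p^kR^+$ is Cohen--Macaulay for every excellent domain $R$ (see also Ando \cite{Ando26} for a recent refinement in the excellent setting). Bhatt observed that excellence cannot simply be dropped, since the completion of $R$ may fail to be equidimensional. He asked whether, as in Quy's theorem, it suffices that the local domain $R$ be a homomorphic image of a Cohen--Macaulay ring \cite[\S 1]{Bha20}. In this paper, we show that it does not. By \cref{main}, the conclusion can fail in every dimension at least four even if $R$ is itself normal and Cohen--Macaulay, and for every $p$ it can fail for a Gorenstein ring. The weaker almost Cohen--Macaulay property fails as well.

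We also prove a criterion using the Cohen--Macaulay heart. The argument of Huneke and Lyubeznik uses a dualizing complex to store the local cohomology of a module, at all primes at once, in finitely many finitely generated modules. Hrbek and Martini \cite{HM24} showed that a homomorphic image of a finite-dimensional Cohen--Macaulay ring carries a substitute for this duality: the Cohen--Macaulay complexes form the heart of a t-structure on the bounded derived category of finitely generated modules. Objects of this heart have closed supports, and morphisms between them have images. This is enough to run a Frobenius argument on $\Spec(R^+/pR^+)$. In mixed characteristic this space is in general reducible, and the argument leaves behind an obstruction which depends only on the Zariski topology. The outcome is \cref{criterion}, an analogue of Reisner's criterion \cite{Rei76} for the reduced fibre $R^+/\sqrt{pR^+}$. Its closest predecessor is the relation between perfect closures and perverse $\Fp$-sheaves for $F$-finite rings, see \cite{BBLSZ}.

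Our counterexample violates the criterion: the punctured spectrum of $R^+/pR^+$ carries a non-trivial $\Zbb/p$-torsor. We obtain it from a cyclic cover of $\widehat{R}$ which is ramified at a point of the generic formal fibre. Finite extensions of $R$ are \'etale at such a point, so they cannot absorb the cover. The device of placing a singularity in the generic formal fibre comes from the constructions of Heitmann \cite{Hei93} and Charters and Loepp \cite{CL04}, and it was used in tight closure theory by Loepp and Rotthaus \cite{LR01}. Checking the example needs only the elementary half of the criterion. The heart provides the other half, which says that nothing else can go wrong with the reduced fibre.

In \cref{s:heart} we recall the Cohen--Macaulay heart and deduce a finiteness statement for local cohomology in direct systems. In \cref{s:criterion} we prove the criterion, and we verify it in characteristic $p$ and in dimension at most three. The rings and the torsor are constructed in \cref{s:construction}. The final \cref{s:main} contains the main theorem, together with what remains open (see \cref{open}).

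\section{The Cohen--Macaulay heart}\label{s:heart}
All rings are commutative. In this section, $\Lambda$ is a homomorphic image of a Cohen--Macaulay ring of finite Krull dimension. We fix a \emph{codimension function} on it, that is, a map $\ed\colon\Spec\Lambda\to\Zbb$ with $\ed(\qq')-\ed(\qq)=\height(\qq'/\qq)$ whenever $\qq\subseteq\qq'$. We write $\Db(\Lambda)$ for the bounded derived category of finitely generated modules. An object $Y$ of it is a \emph{Cohen--Macaulay complex} if $H^i_\qq(Y_\qq)=0$ for all $\qq\in\Spec\Lambda$ and all $i\neq\ed(\qq)$.

\begin{theorem}[{\cite[Theorem~5.4 and Lemma~7.4]{HM24}}]\label{heart}
The Cohen--Macaulay complexes form the heart $\Acal$ of a bounded t-structure on $\Db(\Lambda)$.
\end{theorem}

The existence of this t-structure also follows from work of Takahashi \cite{Tak23}. We denote its cohomology functors by $\HCM^j\colon\Db(\Lambda)\to\Acal$. The support of an object $Y\in\Acal$ is its support as a complex. It is closed, because $Y$ has finitely generated total cohomology. For a prime $\qq$ we put $L_\qq(Y)=H^{\ed(\qq)}_\qq(Y_\qq)$.

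\begin{lemma}\label{Lq}
Let $\qq\in\Spec\Lambda$. Then:
\begin{enumerate}[(i)]
\item $L_\qq$ is exact on $\Acal$, and $L_\qq(\HCM^j(M))\cong H^{\ed(\qq)+j}_\qq(M_\qq)$ naturally in $M\in\Db(\Lambda)$;
\item for $Y\in\Acal$, we have $L_\qq(Y)=0$ if and only if $\qq\notin\Supp Y$;
\item if $\qq$ is minimal in $\Supp Y$, then $L_\qq(Y)$ has finite length over $\Lambda_\qq$.
\end{enumerate}
\end{lemma}
\begin{proof}
The triangle functor $M\mapsto\RGamma_\qq(M_\qq)[\ed(\qq)]$ sends $\Acal$ to modules placed in degree zero. As the t-structure is bounded, the functor is t-exact, which gives (i). A non-zero object of $\Db(\Lambda_\qq)$ has non-zero local cohomology, which gives (ii). In the situation of (iii), the cohomology of $Y_\qq$ has finite length, and so $\RGamma_\qq(Y_\qq)\cong Y_\qq$.
\end{proof}

Let $M$ be an arbitrary $\Lambda$-module. We call a prime $\qq$ \emph{bad} for $M$ if $H^i_\qq(M_\qq)\neq0$ for some $i<\ed(\qq)$, and we call $M$ \emph{Cohen--Macaulay} if it has no bad primes. The next statement replaces the use of local duality in \cite{HL07}.

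\begin{prop}\label{images}
Let $M=\varinjlim M_\alpha$ be a direct limit of finitely generated $\Lambda$-modules. For each $\alpha$ there is $\beta\geq\alpha$ such that, for all primes $\qq$ and all $i<\ed(\qq)$, the image of
\[
  H^i_\qq((M_\alpha)_\qq)\longrightarrow H^i_\qq((M_\beta)_\qq)
\]
\begin{enumerate}[(i)]
\item is zero, if no prime contained in $\qq$ is bad for $M$;
\item has finite length, if no prime strictly contained in $\qq$ is bad for $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Y_\beta=\bigoplus_{j<0}\HCM^j(M_\beta)$, which is a finite sum, and let $I_\beta$ be the image of $Y_\alpha\to Y_\beta$ in $\Acal$. By \cref{Lq}(i), $L_\qq(I_\beta)$ is the direct sum over $i<\ed(\qq)$ of the images in the statement. For $\gamma\geq\beta$ the object $I_\gamma$ is a quotient of $I_\beta$, so $\Supp I_\gamma\subseteq\Supp I_\beta$. These sets are closed and $\Spec\Lambda$ is noetherian. We can therefore choose $\beta$ such that $C=\Supp I_\gamma$ is the same for all $\gamma\geq\beta$.

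We claim that every minimal element $\qq$ of $C$ is bad for $M$. The module $L_\qq(I_\beta)$ has finite length by \cref{Lq}(iii). If $\qq$ is not bad, then this module maps to zero in
\[
 \varinjlim_\gamma L_\qq(Y_\gamma)=\bigoplus_{i<\ed(\qq)}H^i_\qq(M_\qq)=0,
\]
hence already in $L_\qq(Y_\gamma)$ for some $\gamma\geq\beta$. Then $L_\qq(I_\gamma)=0$, which contradicts $\qq\in C$.

By the claim, a prime as in (i) lies outside $C$, while a prime as in (ii) either lies outside $C$ or is minimal in it. Both assertions now follow from \cref{Lq}.
\end{proof}

\section{The topology of the special fibre}\label{s:criterion}
Throughout this section, $R$ is a domain which is a homomorphic image of a Cohen--Macaulay ring of finite Krull dimension, and $p$ is a prime number which is not invertible in $R$. We allow $p=0$ in $R$. Since $R$ is catenary, $\ed(\qq)=\dim(R_\qq/pR_\qq)$ is a codimension function for $\Lambda=R/pR$. Cohen--Macaulay $R/pR$-modules are understood with respect to this function, which agrees with the cohomological notion used in \cite{Bha20}. We write
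\[
  A=R^+,\qquad \Abar=A/\sqrt{pA}.
\]
By a \emph{finite subextension} we mean a module-finite $R$-subalgebra of $A$.

\subsection{The Artin--Schreier sequence}
A ring is \emph{absolutely integrally closed} if every monic polynomial of positive degree over it has a root. This property passes to quotients and localizations. In particular, the reduced ring $\Abar$ is perfect.

For $\qq\in V(p)$, let $X_\qq$ be the topological space $\Spec(A_\qq/pA_\qq)=\Spec\Abar_\qq$, where $A_\qq=A\otimes_RR_\qq$. Let $Z_\qq\subseteq X_\qq$ be the closed set of primes lying over $\qq$, and put $U_\qq=X_\qq\setminus Z_\qq$. All sheaf cohomology below is taken in the Zariski topology, and $\Fp$ denotes the constant sheaf.

Let $B$ be either $A/pA$ or $\Abar$, and let $\Ocal$ be the structure sheaf of $\Spec B_\qq$. Write $F$ for the Frobenius map. The sequence
\[
  0\longrightarrow\Fp\longrightarrow\Ocal\xrightarrow{F-1}\Ocal\longrightarrow0
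\]
is exact. Indeed, the stalks of $\Ocal$ are absolutely integrally closed, and the only roots of $Y^p-Y$ in a local $\Fp$-algebra are the elements of $\Fp$. We obtain exact sequences
\begin{equation}\label{AS}
  H^{i-1}_\qq(B_\qq)\longrightarrow H^i_{Z_\qq}(X_\qq,\Fp)\longrightarrow H^i_\qq(B_\qq)\xrightarrow{F-1}H^i_\qq(B_\qq).
\end{equation}
As $F-1$ is surjective on $B_\qq$, we also get $H^i(X_\qq,\Fp)=0$ for $i>0$. Consequently,
\begin{equation}\label{link}
  H^i_{Z_\qq}(X_\qq,\Fp)\cong H^{i-1}(U_\qq,\Fp)\quad\text{for }i\geq2,
\end{equation}
and the groups for $i=0,1$ are the kernel and the cokernel of $H^0(X_\qq,\Fp)\to H^0(U_\qq,\Fp)$. Thus $U_\qq$ plays the role of a link in Reisner's criterion.

The following lemma is a variant of a classical fact about Frobenius-linear maps, cf.\ \cite[\S 1]{HS77}.

\begin{lemma}\label{fixed}
Let $(\Lambda,\qq)$ be a noetherian local $\Fp$-algebra and $B$ an integral $\Lambda$-algebra which is absolutely integrally closed. Let $H\neq0$ be a $B$-module with an injective additive map $F\colon H\to H$ such that $F(b\eta)=b^pF(\eta)$. Assume that every element of $H$ lies in an $F$-stable $\Lambda$-submodule of finite length. Then $F$ fixes a non-zero element of $H$.
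\end{lemma}
\begin{proof}
We first show that $J=\sqrt{\qq B}$ annihilates $H$. Given $\eta\in H$, there is $k$ such that $\qq^k$ kills $F^e(\eta)$ for all $e$. If $a\in J$, then $a^{p^e}\in\qq^kB$ for large $e$. Thus $F^e(a\eta)=0$, and so $a\eta=0$.

Now let $\eta\neq0$. By the finiteness assumption, $\eta$ is killed by a monic element $g$ of the twisted polynomial ring $B\{F\}$, in which $Fb=b^pF$. The remainder of $F^j$ under right division by $F-b$ is $b^{1+p+\dots+p^{j-1}}$. Hence the remainder of $g$ is a monic polynomial in $b$, and it vanishes for some $b\in B$. By induction, $g=(F-b_l)\cdots(F-b_1)$. Applying these factors to $\eta$ one at a time, we find $\eta'\neq0$ and $b\in B$ with $F(\eta')=b\eta'$.

The ring $B/J$ is reduced and zero-dimensional, so $b=w\varepsilon$ in $B/J$, with $w$ a unit and $\varepsilon$ an idempotent. Then $F((1-\varepsilon)\eta')=0$, whence $\varepsilon\eta'=\eta'$ and $F(\eta')=w\eta'$. Choose $c\in B/J$ with $c^{p-1}=w^{-1}$. The element $c\eta'$ is non-zero and fixed by $F$.
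\end{proof}

\begin{theorem}\label{criterion}
Let $R$ and $p$ be as above. Consider the following conditions:
\begin{enumerate}[(a)]
\item $R^+/pR^+$ is Cohen--Macaulay.
\item $R^+/\sqrt{pR^+}$ is Cohen--Macaulay.
\item $H^i_{Z_\qq}(X_\qq,\Fp)=0$ for all $\qq\in V(p)$ and all $i<\ed(\qq)$.
\item Every finite subextension $S$ is contained in a finite subextension $S'$ such that the map $H^i_\qq((S/\sqrt{pS})_\qq)\to H^i_\qq((S'/\sqrt{pS'})_\qq)$ is zero for all $\qq\in V(p)$ and all $i<\ed(\qq)$.
\end{enumerate}
Then $\mathrm{(a)\Rightarrow(b)\Leftrightarrow(c)\Leftrightarrow(d)}$.
\end{theorem}
\begin{proof}
Note that $\Abar$ is the direct limit of the finitely generated $R/pR$-modules $S/\sqrt{pS}$, where $S$ runs through the finite subextensions.

\subparagraph{$\mathrm{(a)}\Rightarrow\mathrm{(c)}$ and $\mathrm{(b)}\Rightarrow\mathrm{(c)}$} Both follow from \cref{AS}.

\subparagraph{$\mathrm{(c)}\Rightarrow\mathrm{(b)}$} Assume that $\Abar$ has a bad prime, and let $\qq$ be a minimal one. Choose $i<\ed(\qq)$ with $H=H^i_\qq(\Abar_\qq)\neq0$. Frobenius acts bijectively on $H$, because $\Abar$ is perfect. Each element of $H$ lies in the image of $H^i_\qq((S/\sqrt{pS})_\qq)$ for some $S$. This image is stable under Frobenius, and it has finite length by \cref{images}(ii). By \cref{fixed}, the map $F-1$ on $H$ has a non-zero kernel. Now \cref{AS} gives $H^i_{Z_\qq}(X_\qq,\Fp)\neq0$, contrary to (c).

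\subparagraph{$\mathrm{(b)}\Leftrightarrow\mathrm{(d)}$} The direct implication is \cref{images}(i). For the converse, pass to the direct limit.
\end{proof}

\begin{rmk}
If $R$ has characteristic $p$, then each $X_\qq$ is irreducible, so the constant sheaf on it is flasque. For $\qq\neq0$ the set $U_\qq$ is non-empty, and all the groups in (c) vanish. Thus \cref{criterion} recovers Quy's theorem \cite{Quy16}.
\end{rmk}

\subsection{Connectedness}
In low degrees, condition (c) is a statement about connectedness. We will use the following form of the theorems of Grothendieck and Hartshorne twice.

\begin{theorem}[{\cite[XIII, Th\'eor\`eme~2.1]{SGA2}, \cite{Har62}}]\label{connected}
Let $C$ be a complete noetherian local ring of dimension at least three which is a domain or satisfies Serre's condition $(S_2)$. For every non-unit $a\in C$, the punctured spectrum of $C/aC$ is connected.
\end{theorem}

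\begin{cor}\label{dim3}
If $\dim R\leq3$, then $R^+/\sqrt{pR^+}$ is Cohen--Macaulay.
\end{cor}
\begin{proof}
We may assume that $p\neq0$ in $R$, so that $\ed(\qq)=\height\qq-1\leq2$. Let $j\colon U_\qq\to X_\qq$ be the inclusion. By \cref{criterion}, it suffices to show that $\Fp\to j_*\Fp$ is injective if $\height\qq=2$ and bijective if $\height\qq=3$. The stalk of $j_*\Fp$ at $\QQ\in Z_\qq$ is the group of locally constant functions on the punctured spectrum $U(\QQ)$ of $\Abar_\QQ$. So we need $U(\QQ)$ to be non-empty, and also connected if $\height\qq=3$.

The space $U(\QQ)$ is the inverse limit of the punctured spectra of the rings $S_\nn/pS_\nn$, where $S$ is a finite subextension and $\nn$ is the contraction of $\QQ$. Non-emptiness and connectedness both pass to such limits of spectral spaces. Since $R$ is universally catenary, $\dim S_\nn=\height\qq$, and this gives non-emptiness.

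Each $S$ is CM-excellent, so it has a finite birational extension satisfying $(S_2)$ by \cite[\S 2]{Ces21}. We may therefore restrict the limit to those $S$ which satisfy $(S_2)$. The formal fibres of $S_\nn$ are Cohen--Macaulay, so the completion $C$ of $S_\nn$ satisfies $(S_2)$ too. If $\height\qq=3$, then the punctured spectrum of $C/pC$ is connected by \cref{connected}. It maps onto the punctured spectrum of $S_\nn/pS_\nn$, which is thus connected.
\end{proof}

\section{Precompletions of Veronese rings}\label{s:construction}
We now construct rings for which condition (c) fails in degree two. Fix a prime $p$ and an integer $n\geq3$. Let $\zeta$ be a primitive $p$-th root of unity, $V=\Zbb_p[\zeta]$ and $\lambda=\zeta-1$. Recall that $\lambda$ is a uniformizer of $V$, and that $p/\lambda^{p-1}\equiv-1$ modulo $\lambda$. Let $G=\langle\sigma\rangle\cong\Zbb/p$ act $V$-linearly on
\[
  P=V[[u_1,\dots,u_n]]\qquad\text{by}\qquad\sigma(u_i)=\zeta u_i.
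\]
The ring of invariants $T=P^G$ consists of the power series in which only monomials of degree divisible by $p$ occur. It is a complete normal local domain of dimension $n+1$, and $\Frac P$ is a Galois extension of $\Frac T$ with group $G$. The ring $T$ is Cohen--Macaulay, since it is a direct summand of the finite $T$-module $P$. If $p$ divides $n$, then $T$ is Gorenstein, because the Veronese ring $T/\lambda T$ is \cite[Exercise~3.6.21]{BH98}.

Put $f_i=u_i^p$, so that $\lambda,f_1,\dots,f_n$ is a system of parameters of $T$. Let $\xx\subseteq T$ be the prime ideal of series without constant term. We have $T/\xx=V$ and $\xx\subseteq(u_1,\dots,u_n)^pP$.

\subsection{The ring}
The next lemma is a special case of the construction of Charters and Loepp \cite{CL04}. In our situation it has a short proof.

\begin{lemma}\label{precompletion}
There is a normal noetherian local subring $(R,\mm)$ of $T$, containing $\zeta$ and with completion $T$, such that:
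\begin{enumerate}[(i)]
\item $R\cap\xx=0$;
\item $R/aR\to T/aT$ is an isomorphism for every non-zero $a\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $T$ and $V$ have the cardinality $\mathfrak{c}$ of the continuum. List the elements of $(T\setminus\xx)\times T$ as $(a_\alpha,t_\alpha)$, $\alpha<\mathfrak{c}$. We construct an increasing chain of subfields $K_\alpha$ of the local ring $T_\xx$ with $|K_\alpha|\leq\max(\aleph_0,|\alpha|)$. We start with $K_0=\Qbb(\zeta)$ and take unions at limit ordinals.

Suppose that $K_\alpha$ is given. It embeds into the residue field $\kappa(\xx)$, and fewer than $\mathfrak{c}$ elements of $\kappa(\xx)$ are algebraic over it. The elements $t_\alpha+a_\alpha v$ with $v\in V$ have pairwise distinct residues. So one of them, say $w_\alpha$, has a residue which is transcendental over $K_\alpha$. Every non-zero element of $K_\alpha[w_\alpha]$ is then a unit of $T_\xx$, and we put $K_{\alpha+1}=K_\alpha(w_\alpha)\subseteq T_\xx$.

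Let $R=T\cap\bigcup_\alpha K_\alpha$. As the intersection of $T$ with a subfield of $\Frac T$, the ring $R$ is normal and local, and $aT\cap R=aR$ for all $a\in R$. Its non-zero elements are units of $T_\xx$, which proves (i). The elements $w_\alpha$ belong to $R$, so $R\to T/aT$ is surjective for every $a\notin\xx$. This proves (ii). By (ii), every non-zero ideal of $R$ is finitely generated. Finally, $R/p^kR\cong T/p^kT$ for all $k$. Hence $T$ is the $p$-adic completion of $R$, and being a complete local ring, it is also the $\mm$-adic completion.
\end{proof}

For the rest of the section we fix such a ring $R$, and we put $A=R^+$ and $K=\Frac R$. Note that $R$ is Cohen--Macaulay of dimension $n+1$, and that $K\subseteq T_\xx$. As $R$ is normal of characteristic zero, its integral closure in any finite extension of $K$ is module-finite. So $A$ is the directed union of its normal finite subextensions.

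\begin{lemma}\label{disjoint}
Let $S\subseteq A$ be a normal finite subextension and let $\Shat=S\otimes_RT$. Then:
\begin{enumerate}[(i)]
\item $\Shat$ is a finite product of complete normal local domains, each of which is a finite extension of $T$;
\item for every factor $C$ of this product, $\Frac(C)\otimes_TP$ is a field.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\subparagraph{(i)} The map $S\to\Shat$ is flat. By \cref{precompletion}(ii), its fibres over non-zero primes are fields. Its generic fibre is finite \'etale over the normal ring $K\otimes_RT$. Hence $\Shat$ is normal. Since $S$ embeds into a finite free $R$-module, $\Shat$ is a finite torsion-free $T$-module, and the claim follows.

\subparagraph{(ii)} Suppose not. As $\Frac P/\Frac T$ is Galois of prime degree, $\Frac P$ then embeds into $\Frac C$ over $T$, and normality gives $P\subseteq C$. The ring $C_\xx=C\otimes_TT_\xx$ is a direct factor of
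\[
  S\otimes_RT_\xx=\Frac(S)\otimes_KT_\xx ,
\]
so it is finite \'etale over $T_\xx$. Therefore $\xx C_\xx$ is a radical ideal, contained in the Jacobson radical. Put $\mathfrak{u}=(u_1,\dots,u_n)C_\xx$. Since $u_i^p\in\xx$, we get $\mathfrak{u}\subseteq\xx C_\xx\subseteq\mathfrak{u}^p$. Nakayama's lemma gives $\mathfrak{u}=0$, which is absurd.
\end{proof}

\subsection{The torsor}
The cover $\Spec P\to\Spec T$ is wildly ramified along the whole special fibre. We remove this ramification, away from the closed point, by a finite extension of $R$. For this we use the equation which interpolates between Kummer and Artin--Schreier theory \cite{SOS89}:
\[
  \Phi(Y)=\frac{(1+\lambda Y)^p-1}{\lambda^p}\in V[Y].
\]
The polynomial $\Phi$ is monic, and it is congruent to $Y^p-Y$ modulo $\lambda$.

\begin{prop}\label{torsor}
Let $U=\Spec(A/pA)\setminus V(\mm)$. Then $H^1(U,\Fp)\neq0$.
\end{prop}
\begin{proof}
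By \cref{precompletion}(ii), there are $r_i\in R$ with $r_i\equiv f_i$ modulo $\lambda^pT$. Choose $g_i\in A$ with $g_i^p=r_i$. Let $\Scal$ be the directed set of normal finite subextensions containing $g_1,\dots,g_n$. For $S\in\Scal$ we have $\Shat/\lambda\Shat=S/\lambda S$, and we put $U_S=\Spec(S/\lambda S)\setminus V(\mm)$. The scheme $\varprojlim U_S$ is an open subscheme of $\Spec(A/\lambda A)$, and its underlying space is $U$.

For each factor $C$ of $\Shat$, let $C'$ be the integral closure of $C$ in the field $\Frac(C)\otimes_TP$ of \cref{disjoint}. It is a domain which is finite over $T$, hence a complete local domain of dimension $n+1$. Let $\Shat'$ be the product of the rings $C'$, with its natural $G$-action. Put $W_S=\Spec(\Shat'/\lambda\Shat')\setminus V(\mm)$.

We claim that $W_S\to U_S$ is a $G$-torsor. Let $\QQ$ be a non-maximal prime of $\Shat$ containing $\lambda$. Then $f_i\notin\QQ$ for some $i$, so $r_i$ and $g_i$ are units of $\Shat_\QQ$. Put
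\[
  y=\frac{u_i/g_i-1}{\lambda},\qquad h=\frac{f_i-r_i}{\lambda^pr_i}\in\Shat_\QQ .
\]
Then $\Phi(y)=h$, and $y$ generates the degree $p$ extension $\Frac(\Shat_\QQ)\otimes_TP$. The algebra $\Shat_\QQ[Y]/(\Phi(Y)-h)$ is finite \'etale over $\Shat_\QQ$, as one sees modulo $\lambda$. It is therefore normal, and so it equals $\Shat'\otimes_{\Shat}\Shat_\QQ$. Moreover, $\sigma(y)=\zeta y+1$. Thus, modulo $\lambda$ and locally at $\QQ$, our cover is the Artin--Schreier cover
\begin{equation}\label{localeq}
  Y^p-Y=h,\qquad\sigma(Y)=Y+1 .
\end{equation}
This proves the claim.

For $S\subseteq S_1$ in $\Scal$, the natural map $W_{S_1}\to W_S\times_{U_S}U_{S_1}$ is a morphism of $G$-torsors, hence an isomorphism. So these torsors define a $G$-torsor $W$ over $\varprojlim U_S$. The local rings of this scheme are absolutely integrally closed, and \cref{localeq} shows that $W$ is locally trivial in the Zariski topology. It therefore has a class in $H^1(U,\Fp)$.

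If this class vanishes, then $W$ has a section. The schemes $U_S$ are noetherian and the transition maps are affine, so the section descends to some $U_S$, and $W_S$ is trivial. Take any factor $C$ of $\Shat$. The punctured spectrum of $C'/\lambda C'$ is then a disjoint union of $p$ copies of the non-empty punctured spectrum of $C/\lambda C$. This contradicts \cref{connected}.
\end{proof}

\section{Failure of the Cohen--Macaulay property}\label{s:main}
\cref{torsor} and \cref{criterion} already show that $R^+/pR^+$ is not Cohen--Macaulay. To exclude almost vanishing as well, we need a quantitative form of the implication $\mathrm{(a)}\Rightarrow\mathrm{(c)}$ in degree two.

\begin{lemma}\label{almost}
Let $(R,\mm)$ be a noetherian local domain of mixed characteristic $(0,p)$. Put $A=R^+$ and $U=\Spec(A/pA)\setminus V(\mm)$. Let $t\in A$ satisfy $t^N=p$ with $N>2p$. If $t$ annihilates $H^1_\mm(A/pA)$ and $H^2_\mm(A/pA)$, then $H^1(U,\Fp)=0$.
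\end{lemma}
\begin{proof}
Let $\Ocal$ be the structure sheaf of $\Spec(A/pA)$. Represent a class in $H^1(U,\Fp)$ by a \v Cech cocycle $(e_{ij})$ on an open cover $(U_i)$. Since $t$ kills $H^1(U,\Ocal)=H^2_\mm(A/pA)$, there are $b_i\in\Ocal(U_i)$ with $b_i-b_j=te_{ij}$. As $e_{ij}^p=e_{ij}$, the sections $b_i^p-t^{p-1}b_i$ glue to a section $h\in\Ocal(U)$. Since $t$ kills $H^1_\mm(A/pA)$, the section $t^ph$ is the restriction of some $h'\in A/pA$.

Put $\tau=t^2$ and choose $b\in A/pA$ with $b^p-\tau^{p-1}b=h'$. The sections $c_i=tb_i-b$ then satisfy
\[
  c_i^p-\tau^{p-1}c_i=0,\qquad c_i-c_j=\tau e_{ij}.
\]
On a basic open subset $D(s)$ of $U_i$, lift $c_i$ to an element $c$ of the normal domain $A_s$. We have $c^p-\tau^{p-1}c\in t^NA_s$, and hence
\[
  (c/\tau)^p-c/\tau\in t^{N-2p}A_s\subseteq tA_s .
\]
Thus $c/\tau$ is integral over $A_s$, and so it belongs to $A_s$. Its class modulo $t$ is a root of $Y^p-Y$, that is, a locally constant function $D(s)\to\Fp$. This function does not depend on the lift, because $p/\tau\in tA$. We obtain sections $\varepsilon_i\in H^0(U_i,\Fp)$. The equality $c_i-c_j=\tau e_{ij}$ gives $\varepsilon_i-\varepsilon_j=e_{ij}$, so the cocycle is a coboundary.
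\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime number and let $n\geq3$. There is a normal Cohen--Macaulay local domain $(R,\mm)$ of dimension $n+1$ and mixed characteristic $(0,p)$ with the following properties:
\begin{enumerate}[(i)]
\item If $t\in R^+$ satisfies $t^N=p$ with $N>2p$, then $t$ does not annihilate
\[
  H^1_\mm(R^+/pR^+)\oplus H^2_\mm(R^+/pR^+).
\]
In particular, $R^+/pR^+$ is not almost Cohen--Macaulay.
\item $R^+/\sqrt{pR^+}$ is not Cohen--Macaulay.
\item For every $k\geq1$ there is $i\leq2$ with $H^i_\mm(R^+/p^kR^+)\neq0$. In particular, $R^+/p^kR^+$ is not Cohen--Macaulay.
\item No system of parameters of $R$ is a regular sequence on $R^+$ or on its $p$-adic completion.
\end{enumerate}
In addition, $R$ is Gorenstein if $p$ divides $n$.
\end{theorem}
\begin{proof}
Let $R$ be the ring of \cref{precompletion} and put $A=R^+$. It is Cohen--Macaulay, and Gorenstein when $p$ divides $n$, because its completion $T$ is. Note that $\dim(R/pR)=n\geq3$.

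\subparagraph{(i)} Combine \cref{torsor} with \cref{almost}.

\subparagraph{(ii)} By \cref{torsor} and \cref{link}, we have $H^2_{Z_\mm}(X_\mm,\Fp)\neq0$. Now apply \cref{criterion}.

\subparagraph{(iii)} Suppose that $H^i_\mm(A/p^kA)=0$ for all $i\leq2$. Then $p^k$ acts injectively on the $p$-power torsion modules $H^i_\mm(A)$ for $i\leq3$, so these modules vanish. It follows that $H^i_\mm(A/pA)=0$ for $i\leq2$, contrary to (i).

\subparagraph{(iv)} Let $B$ be $A$ or its $p$-adic completion. In both cases $p$ is a non-zerodivisor on $B$, and $B/pB=A/pA$. If a system of parameters were regular on $B$, then $H^i_\mm(B)$ would vanish for $i\leq n$. Then $H^i_\mm(A/pA)=0$ for $i\leq2$, again contrary to (i).
\end{proof}

\begin{rmk}
The ring $R$ is very close to being excellent. All its proper quotients are complete. Its only singular formal fibre is the generic one, and this has a single singular point, namely the cyclic quotient singularity at $\xx$. Bhatt's theorem does apply to $T$, where the torsor of \cref{torsor} is killed by adjoining $P$. \cref{disjoint} says that no finite extension of $R$ can do the same.
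\end{rmk}

\begin{rmk}\label{open}
For the reduced fibre the picture is complete. By \cref{dim3} and \cref{main}, $R^+/\sqrt{pR^+}$ is Cohen--Macaulay for all domains of a given dimension which are homomorphic images of Cohen--Macaulay rings if and only if this dimension is at most three. We have not proved the implication $\mathrm{(b)}\Rightarrow\mathrm{(a)}$ in \cref{criterion}. In particular, we leave open whether $R^+/pR^+$ itself is Cohen--Macaulay for every such domain of dimension three.
\end{rmk}

\end{document}
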